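# LOCAL SYMMETRIES AND RECURSION OPERATORS OF NON-AUTONOMOUS JORDAN KdV SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** KdV systems with arbitrary time-dependent structure constants are classified for all $N$, assuming that the algebra is perfect or has zero annihilator. A nondegenerate recursion operator exists exactly when the product is $(1+tB)^{-1/2}$ times a Jordan product, with $B$ in the centroid. A nondegenerate local symmetry of order greater than three exists exactly when, in addition, the ideal on which $B$ is invertible has a unit. One such symmetry implies infinitely many. For the cylindrical systems of Gürses, Karasu and Turhan, the local symmetries of order greater than three are described by the centre of the algebra. Some of these systems have a recursion operator but no such symmetry.

---

Integrable equations on non-associative algebras have been studied extensively since the work of Svinolupov [1] on the Korteweg-de Vries (KdV) system

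$$q_t=q_{xxx}+q\circ q_x .\tag{1}$$

Here $q=q^ie_i$ takes values in a real commutative algebra $J$ of dimension $N$. We write $D$ for the total $x$-derivative, $q_i=D^iq$, and $L_y$ for multiplication by $y$. The weights of $q_i$, $D$, $x$ and $t$ are $i+2$, $1$, $-1$ and $0$.

**Theorem 1:** (Svinolupov) *If $J$ is a Jordan algebra, that is, $[L_{y\circ y},L_y]=0$, then (1) has the recursion operator*

$$\mathcal R_S=D^2+\tfrac23L_q+\tfrac13L_{q_1}D^{-1}+\tfrac19\sum_{k,l}(L_{e_k\circ e_l}-L_{e_k}L_{e_l})\,q^lD^{-1}q^kD^{-1}.\tag{2}$$

*For odd $n$, the symmetry $F_n=\mathcal R_S^{(n-1)/2}q_1$ is a Jordan polynomial in $q,\dots,q_n$ of weight $n+2$, with linear part $q_n$.*

Conversely, such a symmetry with $n\ge5$ forces the Jordan identity [1,2]. Gürses, Karasu and Turhan [3] found a recursion operator for the cylindrical system

$$q_t=q_{xxx}+t^{-1/2}\,q\circ q_x ,\qquad t>0,\tag{3}$$

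on any Jordan algebra, and transformed (3) into (1) when $J$ has a unit. In [4] they computed symmetries of (3), which are nonlocal in general. Two-component non-autonomous systems were later classified using recursion operators of a prescribed form [5] and the Painlevé test [6]. To our knowledge it has remained open, for general $N$, which time dependences admit a recursion operator and which admit local higher symmetries.

We address both questions for

$$q_t=K:=q_{xxx}+q\circ_tq_x ,\tag{4}$$

where $\circ_t$ is an arbitrary smooth family of commutative products on $\mathbb R^N$. Statements about (4) are local near $t=0$, and $J$ is the algebra with product $\circ=\circ_0$.

**Definition 1:** The *centroid* of $J$ consists of the linear maps commuting with all $L_y$. The *centre* consists of the elements $z$ for which $L_z$ is in the centroid. We call $J$ *admissible* if it is perfect, $J^2=J$, or if $\operatorname{Ann}J=\{z:L_z=0\}$ is zero.

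Admissibility is an open condition, and it holds for all unital and all simple algebras. It fails only if some combination of the components of (1) satisfies $u_t=u_{xxx}$ and, in addition, some direction is absent from the nonlinear term.

**Definition 2:** A *symmetry* of order at most $n$ is a smooth function $\sigma(x,t,q,\dots,q_n)$ with $D_t\sigma=K'\sigma$, where $K'$ is the Fréchet derivative. Its leading coefficient is $\partial\sigma/\partial q_n$. A *formal recursion operator* is a series $X=\sum_{i\le n}r_iD^i$, $n\ge1$, with local matrix coefficients and $D_tX=[K',X]$. Its leading coefficient is $r_n$. Either object is *nondegenerate* if its leading coefficient is invertible.

Thus symmetries are always local, and no ansatz is imposed on recursion operators.

**Theorem 2:** *Let $J$ be admissible. Then (4) has a nondegenerate formal recursion operator if and only if $J$ is a Jordan algebra and*

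$$y\circ_tz=h^{-1/2}(y\circ z),\qquad h=1+tB,\tag{5}$$

*for some $B$ in the centroid of $J$. For every Jordan algebra, admissible or not, the system (4), (5) has the recursion operator*

$$\mathcal R=h\,\mathcal R_S(t)+\tfrac13Bx+\tfrac16BD^{-1},\tag{6}$$

*where $\mathcal R_S(t)$ is (2) formed with the product $\circ_t$.*

The main theorem of [3] is the case $B=1$, after a shift of time. Our main result says that local symmetries require a further condition.

**Theorem 3:** *Let $J$ be admissible. The following are equivalent.*

*(i) The system (4) has a nondegenerate symmetry of some order $n>3$.*

*(ii) It has nondegenerate symmetries of all sufficiently large odd orders.*

*(iii) $J$ is a Jordan algebra, (5) holds with $B$ in the centroid, and the ideal $B^NJ$ is zero or has a unit.*

*The implication (iii) $\Rightarrow$ (ii) does not need admissibility.*

For the system (3) we can say more. Adjoin a unit $1$ to $J$ and put

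$$\sigma_n=t^{-1/2}F_n(Q,\delta Q,\dots,\delta^nQ),\qquad Q=t^{1/2}q+\tfrac12x\,1,\qquad\delta=t^{1/2}D .$$

**Theorem 4:** *Let $J$ be a Jordan algebra.*

*(i) The system (3) has a nondegenerate symmetry of order at least six if and only if $J$ is the direct sum of a unital algebra and an algebra with zero product. Either summand may be absent.*

*(ii) If $J$ is admissible, the symmetries of (3) are exactly the finite sums*

$$\sigma=\sigma_*+\sum_{n\ge5,\ n\ \mathrm{odd}}z_n\circ\sigma_n ,$$

*where the $z_n$ are in the centre of $J$ and $\sigma_*$ is a symmetry of order at most three.*

**Example 1:** For any Jordan algebra $A$, take $J=A\otimes\mathbb R[\epsilon]/(\epsilon^2)$ and $B=-2\epsilon$. This gives

$$U_t=U_{xxx}+U\circ U_x,\qquad W_t=W_{xxx}+(U\circ W)_x+t\,U\circ U_x .$$

Since $B$ is nilpotent, the system has infinitely many nondegenerate symmetries, whether or not $A$ has a unit. Low-dimensional members of the family (5) may occur in [5,6], and no novelty is claimed for them individually.

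**Example 2:** The system

$$u_t=u_{xxx}+2t^{-1/2}uu_x,\qquad v_t=v_{xxx}+t^{-1/2}(uv)_x$$

is Example 3(i) of [3], with $c_0=1$. Its algebra has $e_1\circ e_1=2e_1$, $e_1\circ e_2=e_2$ and $e_2\circ e_2=0$. It is admissible and its centre is zero. Hence this system has a recursion operator, but **every local symmetry has order at most three**. The nonlocal variables found in [4] therefore cannot be avoided.

The proofs use formal series [7], in the time-dependent setting of [8], and the symbolic method [9]. From now on $yz=y\circ_tz$, and $L_y$ refers to this product. A dot denotes $d/dt$, while $\partial_x$ and $\partial_t$ act on explicit dependence only. We put

$$m(y,z)=\partial_t(y\circ_tz),\qquad L=L_q,\qquad L_i=L_{q_i},\qquad M=m(q,\cdot).$$

Then $K'=D^3+LD+L_1$. Write $D_t-K'=\partial_t+\mathcal E_0$, where $\mathcal E_0$ raises weights by three. The map $\mathcal DX=D_tX-[K',X]$ is a derivation on formal series. For $X=\sum r_iD^i$, the coefficient of $D^j$ in $\mathcal DX$ is

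$$D_tr_j-D\big(3r_{j-2}+3Dr_{j-1}+D^2r_j+Lr_j\big)+[r_{j-1},L]+\sum_{i\ge1}\binom{j+i}{i}r_{j+i-1}L_i .\tag{7}$$

Linearizing the symmetry condition gives

$$\mathcal D\sigma'=L_\sigma D+L_{D\sigma}.\tag{8}$$

We shall often use the fact that a function of $x,t,q$ alone is a total derivative only if it does not depend on $q$.

For completeness we recall why the $F_n$ in Theorem 1 are Jordan polynomials, using the idea of [8]. Adjoin a unit and suppose that $F_n$ is such a polynomial. The series $Y=F_n'-\mathcal R_S^{n/2}$ is free of $x$, is homogeneous of weight $n$, and has order less than $n$. By (7) and (8),

$$Y=y_{-1}D^{-1}+y_{-2}D^{-2}+\cdots,\qquad L_{F_n}=-3Dy_{-1},\qquad[y_{-1},L]=3Dy_{-2}.$$

Hence $\phi=D^{-1}F_n=-3y_{-1}1$ and $D^{-1}[L_\phi,L]=-9y_{-2}$ are polynomial. These are the only integrations in $\mathcal R_SF_n$, and the integration constants vanish by homogeneity.

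**Proposition 1:** *Let $J$ be an admissible Jordan algebra.*

*(a) The centroid is commutative, and an element of it that vanishes on $J^2$ is zero.*

*(b) A symmetric bilinear map $\mu:J\times J\to J$ with $\mu(yz,w)+\mu(y,z)w=0$ is zero.*

*(c) A linear map $C$ with $(Cy)z=y(Cz)$ and $CJ^2=0$ is zero.*

Proof. A centroid element vanishing on $J^2$ maps $J$ into $\operatorname{Ann}J$, so it is zero under either hypothesis. Any two centroid elements commute on $J^2$. This proves (a).

We use the following standard facts [10]. There is an idempotent $e$, possibly zero, whose Peirce decomposition $J=J_1\oplus J_{1/2}\oplus J_0$ has $J_0$ nilpotent. Here $J_\lambda$ is the $\lambda$-eigenspace of $L_e$. Moreover $J_0J_1=0$, $J_0J_{1/2}\subset J_{1/2}$, and $(zu)w=z(uw)+u(zw)$ for $z,u\in J_0$ and $w\in J_{1/2}$.

Put $W=J_1+J_{1/2}\subset J^2$ and $I=\{z:zW=0\}\subset J_0$. These rules show that $I$ is an ideal with $JI=J_0I$. Every sufficiently long product of multiplication operators therefore annihilates $I$. In particular, $I=0$ if $\operatorname{Ann}J=0$.

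For (b), let $y\in J_\lambda$ with $\lambda\ne0$. Taking $z=w=e$ gives $(\lambda+L_e)\mu(y,e)=0$, so $\mu(y,e)=0$. Taking $z=e$ then gives $\mu(W,J)=0$. Taking $w\in W$ now shows that the span $U$ of the values of $\mu$ lies in $I$. If $\operatorname{Ann}J=0$, then $U=0$. If $J^2=J$, the identity gives $U=JU$, and again $U=0$.

Part (c) is trivial if $J^2=J$. Otherwise $(CJ)W=J(CW)=0$, so $CJ\subset I=0$. ∎

The next two propositions hold for arbitrary commutative products.

**Proposition 2:** *Let $\sigma$ be a symmetry of order at most $n\ge1$, with leading coefficient $a$.*

*(a) The matrix $a$ depends only on $t$ and lies in the centroid of $\circ_t$. Apart from a free term $\psi(x,t)$, $\sigma$ is a polynomial in $x,q,\dots,q_n$ of weight at most $n+2$. We denote its part of weight $j$ by $\sigma^{(j)}$.*

*(b) For $n\ge2$, $\partial_x\sigma$ is a symmetry of order at most $n-2$, with leading coefficient $\dot a/3$.*

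*(c) The part $f=\sigma^{(n+2)}$ is free of $x$ and satisfies $\mathcal E_0f=0$. If $\circ_t$ is Jordan and $n$ is odd, then $f=aF_n$.*

*(d) If $n=2\ell+1$, then $d^{\ell+1}a/dt^{\ell+1}$ is a multiplication operator of $\circ_t$.*

*(e) If $n\ge4$ is even, then $a\big((yz)w\big)=0$ and $a\,m=0$.*

Proof. By (8), the expression (7) vanishes for $X=\sigma'$ and $j\ge2$. The first three of these equations are

$$Da=0,\qquad3Dr_{n-1}=[a,L],\qquad3Dr_{n-2}=\dot a+naL_1+[r_{n-1},L],$$

the last for $n\ge2$. Thus $[a,L]=0$, the matrix $r_{n-1}$ depends only on $t$, and $\partial_xr_{n-2}=\dot a/3$. Continuing down to $j=2$ shows that $r_{n-i}$ is a polynomial of weight at most $i$ for $0\le i\le n$. Since $K$ does not contain $x$, this proves (a) and (b).

The free term $\psi$ enters the symmetry condition only in degrees zero and one in $q$. In degree one it affects only the coefficients of $q$ and $q_1$. The terms of highest weight therefore give $\mathcal E_0f=0$.

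The *symbol* of an $x$-free polynomial of degree $d$ is the coefficient of $e^{(k_1+\dots+k_d)x}$ after substituting $q=\sum_{i\le d}y_ie^{k_ix}$. A polynomial solution of $\mathcal E_0g=0$ without terms of degree at most one is zero. Indeed, in its lowest degree and highest power of $x$, the operator $\mathcal E_0$ multiplies the symbol by $\sum k_i^3-(\sum k_i)^3\ne0$. Applying this to $\partial_xf$ and to $f-aF_n$ proves (c).

For (d), parts (a) and (b) give $\partial_x^\ell\sigma=bq_1+b_0(t)q+\tilde\psi(x,t)$ with $b=3^{-\ell}d^\ell a/dt^\ell$. The coefficient of $q_1$ in its symmetry condition is $\dot b=L_{\tilde\psi}$.

For (e), put $P(k,l)=\big((k+l)^n-k^n-l^n\big)/(kl)$. The quadratic part of $\mathcal E_0f=0$ gives the symbol $\hat f_2=\frac13P(k_1,k_2)\,a(y_1y_2)$. The cubic part is

$$9\prod_{i<j}(k_i+k_j)\,\hat f_3=\sum\big[(k_1+k_2)P(k_1+k_2,k_3)-(k_1+k_2+k_3)P(k_1,k_2)\big]\,a\big((y_1y_2)y_3\big),$$

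summed over the three choices of the inner pair. At $(k_1,k_2,k_3)=(k,-k,p)$ the left side vanishes. For even $n$ the three brackets become $-2pk^{n-2}$, $2k^{n-1}$ and $-2k^{n-1}$. The coefficient of $p$ gives the first claim.

Next, $\sigma^{(n-1)}=xg+\rho$, where $g=\frac13\dot aq_{n-2}+\cdots$ is the top part of $\partial_x\sigma$ and $\rho$ is free of $x$. In weight $n+2$ the symmetry condition reads

$$\partial_tf-3D^2g-qg+\mathcal E_0\rho=0 .$$

The quadratic symbols of $D^2g$ and $\mathcal E_0\rho$ vanish at $k_1=-k_2=k$. What remains is $\frac23k^{n-2}\big(\partial_t(a\,y_1y_2)-\dot a\,y_1y_2\big)=0$, that is, $a\,m=0$. ∎

**Proposition 3:** *Let $X=aD^2+\cdots$, and suppose that $\mathcal DX$ has order at most $-2$. Then $a=a(t)$, $\dot a$ and $\ddot a$ lie in the centroid of $\circ_t$, and there is a matrix $c(t)$ with*

$$a[L_{q^2},L]=0,\qquad\dot aL+2aM=3[L,c].\tag{9}$$

*If $\mathcal DX$ has order at most $-3$, then also*

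$$\ddot aL=3[L,\dot c],\qquad\partial_t(aL_{q^2})=0 .\tag{10}$$

Proof. As before, the coefficients determined by (7) are polynomials, and the lower ones can be dropped. Since $\mathcal D$ preserves weights modulo three, we may keep only the terms of $X$ of weight $2$ modulo three. Integration constants then occur only in $r_2$, $r_{-1}$ and $r_{-4}$.

The equations $j=4,3,2$ give $[a,L]=0$, $r_1=0$ and $r_0=\frac13\dot ax+\frac23aL$. The equation $j=1$ is $3Dr_{-1}=aL_2+\frac13x[\dot a,L]$. Hence $[\dot a,L]=0$ and $r_{-1}=\frac13aL_1+c(t)$. The equation $j=0$ is

$$9Dr_{-2}=\ddot ax+aD(L_{q^2}-L^2)+\big(\dot aL+2aM-3[L,c]\big).$$

The last bracket must vanish, and so

$$r_{-2}=\tfrac1{18}\ddot ax^2+\tfrac19a(L_{q^2}-L^2).$$

The equation $j=-1$ requires $[r_{-2},L]$ to be a total derivative. Thus $[\ddot a,L]=0$ and $a[L_{q^2},L]=0$, which completes (9). The same equation gives

$$3r_{-3}=x\big(\dot c-\tfrac13\ddot a\big)+G+(\text{terms of weight }5),$$

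$$G=\tfrac13\dot aL+\tfrac13aM-Lc=\tfrac16\dot aL-\tfrac12(Lc+cL).$$

Finally, the equation $j=-2$ requires $D_tr_{-2}+[r_{-3},L]-r_{-2}L_1$ to be a total derivative. Modulo total derivatives, its part of weight one is $\frac19x(\ddot aL-3[L,\dot c])$. Its part of weight four is

$$\tfrac19\big(\partial_t(aL_{q^2})-\partial_t(aL^2)+3[G,L]\big).$$

By (9), both $\partial_t(aL^2)$ and $3[G,L]$ equal $\frac32[L^2,c]$. This proves (10). ∎

A fifth order symmetry does not supply enough equations for (10), so it needs a separate argument.

**Proposition 4:** *Let all $\circ_t$ be Jordan and admissible. The leading coefficient $a$ of a symmetry of order at most five satisfies*

$$5a\,m(y,z)+\dot a\,yz=0,\qquad3\dot a\,m(y,z)+\ddot a\,yz=0 .\tag{11}$$

Proof. We have $F_3=q_3+qq_1$ and $F_5=D\big(q_4+\frac53qq_2+\frac56q_1^2+\frac5{18}q^3\big)$, where $q^3=q(qq)$. For $Z=xF_3+2q_2+\frac12q^2$, direct substitution gives

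$$\mathcal E_0Z=-D\big(3q_4+4qq_2+2q_1^2+\tfrac12q^3\big).$$

By Proposition 2, the matrices $a,\dot a,\ddot a$ lie in the centroid, and

$$\sigma^{(7)}=aF_5,\qquad\sigma^{(4)}=\tfrac13\dot aZ+Cq_2+\beta(q,q),\qquad\sigma^{(1)}=\tfrac1{18}\ddot ax^2q_1+xC_1q .$$

Here $C$ and $C_1$ are matrices and $\beta$ is a symmetric bilinear map, all depending on $t$. Put $\mu(y,z)=a\,m(y,z)+\frac15\dot a\,yz$. The quadratic and cubic parts of $\partial_t\sigma^{(7)}+\mathcal E_0\sigma^{(4)}=0$ give

$$\tfrac53\mu(q,q_2)+\tfrac56\mu(q_1,q_1)+C(qq_2+q_1^2)-q(Cq_2)-3\beta(q_1,q_1)=0,$$

$$D\big[\tfrac5{18}\big(\mu(q,q^2)+q\,\mu(q,q)\big)-q\,\beta(q,q)\big]+2\beta(q,qq_1)=0 .$$

The first equation says that $y(Cz)$ is symmetric in $y,z$, and that

$$\tfrac53\mu(y,z)=y(Cz)-C(yz),\qquad6\beta(y,z)=y(Cz)+C(yz).$$

The square bracket in the second equation therefore equals $-\beta(q,q^2)$, and that equation reduces to $\beta(q_1,q^2)=0$. Hence $C\big((yz)w\big)+\big(C(yz)\big)w=0$. Proposition 1(b), applied to the map $(y,z)\mapsto C(yz)$, gives $CJ^2=0$. Proposition 1(c) gives $C=0$. Thus $\mu=\beta=0$, which proves the first relation in (11).

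In $\partial_t\sigma^{(4)}+\mathcal E_0\sigma^{(1)}$, the $x$-free terms in $q_2$ and the $x$-free quadratic terms must vanish. They give

$$\tfrac23\ddot a-\tfrac13\ddot a-3C_1=0,\qquad\tfrac16\big(\ddot aq^2+\dot a\,m(q,q)\big)-q(C_1q)=0 .$$

So $C_1=\ddot a/9$, and the second relation follows. ∎

We also need roots of series. Let $S=aD^n+\cdots$, with $a=a(t)$ invertible. Choose a holomorphic branch of $\lambda^{1/n}$ near the spectrum of $a(0)$, and put $b=a^{1/n}$, allowing complex entries. The map $Y\mapsto\sum_{i=0}^{n-1}b^iYb^{n-1-i}$ is invertible, since its eigenvalues are reciprocals of divided differences of $\lambda^{1/n}$. Hence $S=\Lambda^n$ for a series $\Lambda=bD+\cdots$. The identity $\mathcal DS=\sum\Lambda^i(\mathcal D\Lambda)\Lambda^{n-1-i}$ then shows that $X=\Lambda^2$ satisfies

$$\operatorname{ord}\mathcal DX\le\operatorname{ord}\mathcal DS+2-n .\tag{12}$$

Propositions 1 and 3 remain valid with complex coefficients.

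**Proof of Theorem 2.** If (5) holds, every $\circ_t$ is Jordan. The last term of $h\mathcal R_S(t)$ has no explicit time dependence, and $\partial_t(hL)=\frac12BL$. Theorem 1, applied at fixed $t$, therefore gives

$$\mathcal D\big(h\mathcal R_S(t)\big)=BD^2+\tfrac13BL+\tfrac16BL_1D^{-1}.$$

Also $\mathcal Dx=-3D^2-L$ and $\mathcal DD^{-1}=-L_1D^{-1}$. Hence $\mathcal D\mathcal R=0$.

Conversely, (12) provides $X=aD^2+\cdots$ with $a$ invertible and $\mathcal DX=0$. We shall use only $\operatorname{ord}\mathcal DX\le-3$. By (9), every $\circ_t$ is Jordan. Put $\mu(y,z)=a\,m(y,z)+\frac12\dot a\,yz$. The second relation in (10) is equivalent to

$$\mu(yz,w)+\mu(y,z)w=0 ,$$

so $\mu=0$ by Proposition 1(b). Thus $M=-\frac12a^{-1}\dot aL$, and (9) gives $[L,c]=0$.

Since the centroid is commutative, differentiating this gives $[L,\dot c]=-[M,c]=0$. By (10) and Proposition 1(a), $\ddot a=0$. Therefore $a=a(0)h$ with $B=a(0)^{-1}\dot a(0)$, and $m(y,z)=-\frac12h^{-1}B(yz)$. This integrates to (5). The imaginary part of $B$ vanishes on $J^2$, so $B$ is real. ∎

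**Proof of Theorem 3.** Clearly (ii) implies (i). Assume (i), and let $a$ be the leading coefficient. An admissible algebra has $J^2\circ J\ne0$, so $n=2\ell+1$ is odd by Proposition 2(e). By (8) and (12), the series $X=(\sigma')^{2/n}$ satisfies $\operatorname{ord}\mathcal DX\le3-n\le-2$. Hence every $\circ_t$ is Jordan, by (9).

If $n\ge7$, the preceding proof gives (5) and shows that the leading coefficient of $X$ is $b^2=b(0)^2h$. Since $a^2=(b^2)^n$ and the centroid is commutative, $a^{-1}\dot a=\frac n2h^{-1}B$.

If $n=5$, put $\alpha=\frac15a^{-1}\dot a$. By (11) and Proposition 1(a), $m(y,z)=-\alpha(yz)$ and $\ddot a=3\dot a\alpha$. Therefore $\dot\alpha=3\alpha^2-5\alpha^2=-2\alpha^2$, so $\alpha=\frac12h^{-1}B$ with $B=2\alpha(0)$. Again (5) follows.

In both cases $a=a(0)h^{n/2}$. Proposition 2(d) at $t=0$ shows that $\kappa_na(0)B^{\ell+1}$ is a multiplication operator, where

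$$\kappa_n=\tfrac n2\big(\tfrac n2-1\big)\cdots\tfrac12\ne0 .$$

As $a(0)$ is an invertible element of the centroid, $B^{\ell+1}=L_z$ for some $z\in J$. The Fitting decomposition $J=J'\oplus J''$, with $J'=\ker B^N$ and $J''=B^NJ$, is a direct sum of ideals, and $B$ is invertible on $J''$. If $z''$ is the component of $z$ in $J''$, then $B^{-\ell-1}z''$ is a unit of $J''$. This proves (iii).

Now assume (iii). Regard $J'$ as an algebra over $\mathbb R[B']$, where $B'=B|_{J'}$, and adjoin a unit over this ring. Then

$$\hat J=\big(\mathbb R[B']1'\oplus J'\big)\oplus J''$$

is a Jordan algebra with a unit $1$. It contains $J$ as an ideal, and $B$ extends to its centroid. We use the KdV to cylindrical KdV transformation of [3,4], with its scalar parameter replaced by $B$:

$$Q=h^{1/2}q+\tfrac12xB1,\qquad\delta=h^{1/2}D,\qquad\delta_\tau=h^{3/2}D_t+\tfrac12h^{1/2}BxD .$$

The operators $\delta$ and $\delta_\tau$ are commuting derivations of the constant product $\circ$. Equations (4) and (5) give $\delta_\tau Q=\delta^3Q+Q\circ\delta Q$. By Theorem 1 for $\hat J$, the function $F=F_n(Q,\delta Q,\dots,\delta^nQ)$ satisfies $\delta_\tau F=\delta^3F+\delta(Q\circ F)$. Explicitly,

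$$D_tF=D^3F+h^{-1/2}D(q\circ F)+\tfrac12h^{-1}BF .$$

Thus $h^{-1/2}F$ solves the symmetry condition, and its leading coefficient is $h^{n/2}$.

It remains to check that it takes values in $J$. All terms containing $q$ do, because $J$ is an ideal. At $q=0$ only $Q$ and $\delta Q$ are nonzero, and each carries a factor $B$. A monomial of weight $n+2$ in these two variables has degree at least $(n+2)/3$. For $n\ge3N$, the component of the free term in $\mathbb R[B']1'\oplus J'$ is therefore a multiple of $B'^N=0$. This proves (ii). ∎

**Proof of Theorem 4.** The last construction, with $h=t$ and $B=1$, shows that $\sigma_n$ solves the symmetry condition in $\mathbb R1\oplus J$. For central $z$, the function $z\circ\sigma_n$ is then a $J$-valued symmetry with leading coefficient $y\mapsto t^{n/2}z\circ y$. Taking $z$ to be the unit of the unital summand, and adding $q_n$ on the summand with zero product, proves sufficiency in (i).

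Let $\sigma$ be any symmetry of order at most $n\ge4$, with leading coefficient $a$. Here $M=-L/(2t)$ and the centroid does not depend on $t$. If $n$ is even, Proposition 2(e) gives $aJ^2=0$. For invertible $a$ this means $J^2=0$, and for admissible $J$ it means $a=0$.

Let $n=2\ell+1\ge7$. Apply Proposition 3 to $X=\sigma'\mathcal R^{1-n/2}$, whose leading coefficient is $b=t^{1-n/2}a$. It gives

$$(\dot b-b/t)L=3[L,c],\qquad\ddot bL=3[L,\dot c].$$

The operator $t^{1/2}L$ has no explicit time dependence. Multiplying the first relation by $t^{1/2}$, differentiating, and comparing with the second gives $(\dot b-b/t)L=0$. Hence

$$a(t)=t^{n/2}a(1)\quad\text{on }J^2 .\tag{13}$$

For $n=5$ and admissible $J$, (13) follows from (11). By Proposition 2(d), the centroid element $\gamma=d^{\ell+1}a/dt^{\ell+1}$ at $t=1$ is multiplication by some $z$, so $z$ is central. By (13), $\gamma=\kappa_na(1)$ on $J^2$.

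If $a$ is invertible, $\gamma$ is injective on $J^2$. The ideal $\ker\gamma^N$ then meets $J^2$ trivially, so its product is zero. On the complementary ideal $\gamma^NJ$, the multiplication operator $\gamma$ is invertible, so this ideal has a unit, as before. This proves (i).

If $J$ is admissible, Proposition 1(a) extends (13) and $\gamma=\kappa_na(1)$ to all of $J$. Subtracting $\kappa_n^{-1}z\circ\sigma_n$ from $\sigma$ lowers its order. Induction proves (ii). ∎

Theorem 4 also gives a converse, up to a linear summand, of Proposition 5 of [3]. It contains Proposition 4 of that paper.

**Proposition 5:** *Suppose that (3) is mapped to an autonomous Jordan system by an invertible transformation*

$$\xi=f_1(t)x+f_2(t),\qquad\tau=f_3(t),\qquad q=\Gamma(x,t)\tilde q+\eta(x,t),$$

*with $\Gamma$ a matrix. Then $J$ is the direct sum of a unital algebra and an algebra with zero product.*

Proof. The transformation carries $F_7$ to a nondegenerate seventh order symmetry of (3), and Theorem 4(i) applies. ∎

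We close with three remarks on the hypotheses. First, the bound $n>3$ in Theorem 3 is sharp. For every commutative algebra and every $\nu$, the system with product $t^\nu\circ$ has the third order symmetry $3tK+xq_x+(3\nu+2)q$.

Second, nondegeneracy is needed in Theorem 4(i). Example 7 of [4] has degenerate higher symmetries on a nilpotent algebra with nonzero product.

Third, admissibility cannot be dropped from Theorems 2 and 3. The system $u_t=u_{xxx}$, $v_t=v_{xxx}+t^\nu uu_x$ has, for every $\nu$, the recursion operator

$$t\mathcal R_S(t)+\tfrac13x+\tfrac13\operatorname{diag}(1+\nu,-\nu)D^{-1}.$$

The system $u_t=u_{xxx}$, $v_t=v_{xxx}+uu_x$, $w_t=w_{xxx}+tuu_x$ is not of the form (5), yet it has the symmetry

$$\big(u_5,\;v_5+\Phi,\;w_5+t\Phi-\tfrac53v_2-\tfrac5{18}u^2\big),\qquad\Phi=\tfrac53uu_3+\tfrac{10}3u_1u_2 .$$

The conditions (9) and (10) remain necessary for a second order recursion operator in such cases. We have not classified the non-admissible systems, apart from the cylindrical ones in Theorem 4(i).
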